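\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\nc}[1]{N\!C_{#1}}
\newcommand{\fix}[1]{\operatorname{Fix}(#1)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\U}[1]{\underline{#1}}
\newcommand{\R}[1]{\mathsf{#1}}

\title[EL-shellability of noncrossing partition lattices]{A Short Proof of EL-Shellability for the Noncrossing Partitions of Well-Generated Complex Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of M\"uhle's theorem that the noncrossing partition lattice of a well-generated complex reflection group is EL-shellable. A connectivity argument shows that the natural edge-labeling is an EL-labeling as soon as it is one on the intervals of length two, as M\"uhle conjectured. For $G(d,1,n)$ and $G(d,d,n)$ a suitable order of the reflections is then given by a single formula. For the exceptional groups, the computer search of the original proof is replaced by a general labeling in rank three and by two tables that can be checked by hand.
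\end{abstract}

\maketitle

\section{Introduction}

The lattice of noncrossing set partitions, which goes back to Kreweras \cite{Kre}, is the case $W=\mathfrak{S}_n$ of a lattice $\nc{W}$ that is defined for each well-generated complex reflection group $W$, see \cite{BC,Bes}. Much of the topology of $\nc{W}$, such as its Cohen--Macaulayness, follows from the next theorem, for which we give a simpler proof.

\begin{theorem}[{\cite[Theorems~1.1 and~1.3]{Mue}}]\label{thm:main}
If $W$ is a well-generated complex reflection group, then $\nc{W}$ is EL-shellable.
\end{theorem}

For real reflection groups this is a theorem of Athanasiadis, Brady and Watt \cite{ABW}, which we quote; Defant and Williams \cite{DW} recently gave another proof of it. The non-real groups are due to M\"uhle \cite{Mue}. He treats $G(d,d,n)$ by an induction through the types of intervals, with a case analysis that extends over three appendices. For $G_{24},G_{27},G_{29},G_{33}$ and $G_{34}$ he finds and verifies labelings by computer. The preprint \cite{Cha} relates the reflection orders in question to factorizations into pure braid reflections, and refers to \cite{Mue} for their existence.

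Our simplification is to examine intervals of length two only. Fix a Coxeter element $\gamma$. Following \cite{ABW,Mue}, call a total order of the reflections below $\gamma$ \emph{compatible} if every element of length two in $\nc{W}$ is an increasing product of two reflections in exactly one way.

\begin{theorem}\label{thm:criterion}
With respect to any compatible order, the labeling $\lambda_\gamma(u,v)=u^{-1}v$ is an EL-labeling of $\nc{W}$.
\end{theorem}

This is \cite[Conjecture~4.4]{Mue}. The closest earlier work consists of two papers. The preprint \cite{Mue2} argues that compatible orders are recursive atom orders, which gives the weaker property of CL-shellability, and takes the existence of these orders from \cite{Mue}. M\"uhle and Ripoll \cite{MR} show, in a general setting, that a compatible order gives an EL-labeling exactly when it has an additional ``well-covered'' property, and they conjecture that this property follows from connectivity. We prove this implication for $\nc{W}$ in a few lines.

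It then remains to write down compatible orders. Apart from the classification and the real case, the main external input is Theorem~\ref{thm:input}, which collects standard results of Bessis and Ripoll on Coxeter elements. One of these, the transitivity of the Hurwitz action, was proved case by case and with computer help for the exceptional groups. We use it to know that certain graphs are connected and that an element of length two has a single orbit of reduced words. No further machine computation is needed. Our proof is not case-free, and for the exceptional groups of rank three it uses a labeling other than $\lambda_\gamma$.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:criterion} proves Theorem~\ref{thm:criterion}. The infinite families are treated in Section~\ref{sec:families}. Section~\ref{sec:exceptional} deals with the exceptional groups and completes the proof of Theorem~\ref{thm:main}.

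\section{Preliminaries}\label{sec:prelim}

\subsection{Complex Reflection Groups}
We refer to \cite{LT} for background and for the data of the individual groups. Let $W$ be a finite group generated by reflections of an $n$-dimensional Hermitian space $V$, and suppose that $W$ fixes no nonzero vector. Write $\varepsilon$ for its identity and $T$ for its set of reflections. A \emph{root} of $t\in T$ is a vector $r_t$ that spans $\fix{t}^\perp$. We assume that $W$ is \emph{well-generated}, that is, generated by $n$ reflections. By the Shephard--Todd classification, the irreducible non-real groups of this kind with $n\geq4$ are
\begin{equation}\label{eq:list}
G(d,1,n)\ \text{and}\ G(d,d,n)\ \text{with}\ d\geq3,\qquad G_{29},\quad G_{32},\quad G_{33},\quad G_{34}.
\end{equation}

\subsection{Coxeter Elements and Noncrossing Partitions}
Let $W$ be irreducible with largest degree $h$. A \emph{Coxeter element} is an element with an $e^{2\pi i/h}$-eigenvector that lies on no reflecting hyperplane. Such elements exist, are all conjugate, and fix no nonzero vector. Allowing other primitive $h$-th roots of unity changes them only by automorphisms of $W$ that preserve $T$, see \cite{RRS}. For reducible $W$ one takes products of Coxeter elements of the factors.

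A shortest expression of $w$ as a product of reflections is a \emph{reduced word}, and $\ell(w)$ is its length. Put $u\leq v$ if $\ell(u)+\ell(u^{-1}v)=\ell(v)$. For a Coxeter element $\gamma$, the poset $\nc{W}$ is the interval $[\varepsilon,\gamma]$. We write $T_w=\{t\in T\mid t\leq w\}$.

A \emph{Hurwitz move} replaces consecutive letters $s,t$ of a word by $t,t^{-1}st$, or conversely. These moves show that the product of any subword of a reduced word of $w$ lies below $w$. In particular, $t^{-1}w\leq w$ for $t\in T_w$. They also show that the letters of a reduced word are distinct, because $\ell(t^2)\leq1$.

\begin{theorem}\label{thm:input}
Let $\gamma$ be a Coxeter element of $W$.
\begin{enumerate}[(i)]
\item We have $\ell(\gamma)=n$, and any two reduced words of $\gamma$ are related by Hurwitz moves \cite[Section~7, Proposition~7.6]{Bes}.
\item The parabolic subgroups of $W$ are well-generated \cite{Bes}. Their Coxeter elements are exactly the elements that lie below some Coxeter element of $W$ \cite[Proposition~6.3]{Rip}.
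\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:input}
If $w\leq\gamma$, then $[\varepsilon,w]=\nc{W'}$, where $W'$ is the pointwise stabilizer of $\fix{w}$. Any two reduced words of $w$ are related by Hurwitz moves.
\end{corollary}
\begin{proof}
The spaces $\fix{w}$ and $\fix{w^{-1}\gamma}$ meet trivially and have codimensions at most $\ell(w)$ and $n-\ell(w)$. So $\fix{w}$ has codimension exactly $\ell(w)$, and it is the intersection of the hyperplanes of any reduced word of $w$. All these words therefore lie in $W'$, and Theorem~\ref{thm:input} applies to $w\in W'$.
\end{proof}

\subsection{Arrows and Cycles}
Elements of length two can be found by linear algebra, using the vectors $\mu_t=(1-\gamma)^{-1}r_t$, an idea taken from \cite{BW}. Call $t\in T$ \emph{admissible} if $\fix{t^{-1}\gamma}\neq0$. This space is then $\mathbb{C}\mu_t$, since $\gamma x=tx$ implies $(1-\gamma)x\in\mathbb{C}r_t$. For $s,t\in T$ we draw an \emph{arrow} $s\to t$ if $\dim\fix{(st)^{-1}\gamma}\geq2$.

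\begin{lemma}\label{lem:arrow}
We have $s\to t$ if and only if $s$ and $t$ are admissible and $\mu_s\perp r_t$. In this case $s\neq t$.
\end{lemma}
\begin{proof}
If $s\to t$, then some $x\neq0$ in $\fix{t}$ satisfies $\gamma x=stx=sx$. Thus $s$ is admissible and $\mu_s\perp r_t$. Since $t\to t^{-1}st$, also $t$ is admissible.

Conversely, the conditions give $st\mu_s=s\mu_s=\gamma\mu_s$ and
\[
\ip{\gamma\mu_t}{r_s}=\ip{\gamma\mu_t}{\mu_s-\gamma\mu_s}=-\ip{r_t}{\mu_s}=0,
\]
whence $st\mu_t=s\gamma\mu_t=\gamma\mu_t$. Finally, $t$ fixes $\mu_s$, whereas $t\mu_t=\gamma\mu_t\neq\mu_t$. So $\mu_s$ and $\mu_t$ are independent, and $s\neq t$.
\end{proof}

The Hurwitz move permutes the arrows. We call its orbits \emph{cycles} and write them as $t_1\to t_2\to\cdots\to t_k\to t_1$, where $t_{j+2}=t_{j+1}^{-1}t_jt_{j+1}$. Given a total order $\prec$ of the admissible reflections, an \emph{ascent} is an arrow $s\to t$ with $s\prec t$. Each cycle has at least one ascent. Every element of $T_\gamma$ is admissible, and by Corollary~\ref{cor:input} the reduced words of any $u\leq\gamma$ of length two form a single cycle. Hence \emph{if every cycle has exactly one ascent, then $\prec$ is compatible}.

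\subsection{EL-Shellability}
Let the cover relations of a finite bounded graded poset be labeled by elements of a totally ordered set. This is an \emph{EL-labeling} if in each interval exactly one maximal chain has strictly increasing labels, and this chain lexicographically precedes all others. A poset with such a labeling is \emph{EL-shellable}. The property passes to intervals and to direct products \cite[Theorem~4.3]{Bjo}.

Under $\lambda_\gamma$, the maximal chains of an interval $[u,v]$ of $\nc{W}$ correspond to the reduced words of $u^{-1}v$, and $u^{-1}v\leq\gamma$. So $\lambda_\gamma$ is an EL-labeling if, for each $w\leq\gamma$, the lexicographically first reduced word of $w$ is its only increasing one.

\section{Compatible Orders Give EL-Labelings}\label{sec:criterion}

For $w\leq\gamma$, let $\Gamma(w)$ be the graph on $T_w$ in which two reflections are adjacent if they lie below a common $u\leq w$ of length two. If $w'\leq w$, then $\Gamma(w')$ is a subgraph of $\Gamma(w)$.

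\begin{lemma}\label{lem:connected}
The graph $\Gamma(w)$ is connected.
\end{lemma}
\begin{proof}
Every vertex occurs in a reduced word of $w$, the letters of such a word are pairwise adjacent, and a Hurwitz move retains at least one letter. Now apply Corollary~\ref{cor:input}.
\end{proof}

Fix a compatible order $\prec$. For $t\in T_w$ put
\[
L(w,t)=\{x\in T_{t^{-1}w}\mid x\prec t\}.
\]
This is an initial segment of $T_{t^{-1}w}$ and a subset of $T_w$.

\begin{lemma}\label{lem:lower}
Each neighbor $y\prec t$ of $t$ in $\Gamma(w)$ belongs to $L(w,t)$ or is adjacent to an element of it.
\end{lemma}
\begin{proof}
Let $y,t\leq u\leq w$ with $\ell(u)=2$, and write $u=tx$, so that $x\in T_{t^{-1}w}$. The reduced word of $u$ that begins with $\min T_u$ is increasing, and it differs from $tx$ because $y\prec t$. Compatibility gives $x\prec t$, so $x\in L(w,t)$. Both $x$ and $y$ lie below $u$.
\end{proof}

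\begin{lemma}\label{lem:segments}
Every nonempty initial segment of $T_w$ induces a connected subgraph of $\Gamma(w)$.
\end{lemma}
\begin{proof}
We use induction on $\ell(w)$. The whole of $T_w$ is connected by Lemma~\ref{lem:connected}. It is therefore enough to show that a connected initial segment $I$ with $|I|\geq2$ stays connected when its largest element $t$ is deleted. The subset $L(w,t)$ of $I\setminus\{t\}$ is nonempty by Lemma~\ref{lem:lower}, and it is connected by the induction hypothesis for $t^{-1}w$. By Lemma~\ref{lem:lower} again, all neighbors of $t$ in $I$ lie in the component of $I\setminus\{t\}$ that contains $L(w,t)$. Hence there is no other component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We use induction on $\ell(w)$, the case $\ell(w)\leq1$ being trivial. The lexicographically first reduced word of $w$ consists of $t=\min T_w$ followed by the lexicographically first reduced word of $t^{-1}w$. It is increasing, as in \cite[Theorem~3.5]{ABW}, because its later letters lie in $T_w\setminus\{t\}$.

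Let $w=t_1t_2\cdots t_k$ be any increasing reduced word. By induction, $t_2\cdots t_k$ is the lexicographically first reduced word of $t_1^{-1}w$. So $t_2=\min T_{t_1^{-1}w}$, and $L(w,t_1)$ is empty. By Lemma~\ref{lem:lower}, $t_1$ is an isolated vertex of the initial segment of $T_w$ that ends with $t_1$. Lemma~\ref{lem:segments} now forces $t_1=\min T_w$, so our word is the lexicographically first one.
\end{proof}

\section{EL-Shellability for the Groups $G(d,1,n)$ and $G(d,d,n)$}\label{sec:families}

\subsection{The Setup}
Let $d,n\geq3$ and $\eta=e^{2\pi i/d}$. For $G(d,1,n)$ put $m=n$ and call the standard basis $e_0,\dots,e_{m-1}$. For $G(d,d,n)$ put $m=n-1$ and call it $e_0,\dots,e_{m-1},f$. In both cases $h=dm$. Define $e_a$ for all $a\in\mathbb{Z}$ by $e_{a+m}=\eta e_a$, and let
\[
\gamma e_a=e_{a+1},\qquad \gamma f=\eta^{-1}f.
\]
For $\zeta=e^{2\pi i/h}$, the vector $\sum_{a=0}^{m-1}\zeta^{-a}e_a$ is a $\zeta$-eigenvector of $\gamma$ that lies on no reflecting hyperplane. So $\gamma$ is a Coxeter element.

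For $a\not\equiv b\pmod m$, let $(a,b)=(a+m,b+m)$ be the reflection that exchanges $e_a$ and $e_b$. We call it a \emph{chord} if $a<b<a+m$. Let $[a]$ be the reflection that multiplies $e_a$ by $\eta$ in the case of $G(d,1,n)$, and the one that exchanges $e_a$ and $f$ in the case of $G(d,d,n)$. These are the chords, diameters and radii of the usual polygon models, compare \cite{BC}.

\subsection{The Cycles}
The dimension of the fixed space of a monomial matrix is the number of cycles of its underlying permutation that have \emph{weight} one, where the weight is the product of the corresponding nonzero entries.

Let $t=(a,b+km)$ with $a<b<a+m$. Passing from $\gamma$ to $t^{-1}\gamma$ splits the $m$-cycle into two cycles of weights $\eta^{-k}$ and $\eta^{k+1}$. So $t$ is admissible only if it is one of the chords $(a,b)$ and $(b-m,a)$. Likewise, an admissible diagonal reflection has eigenvalue $\eta$. Thus every admissible reflection is a chord or of the form $[a]$.

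\begin{lemma}\label{lem:cycles}
Every cycle of noncommuting reflections is one of the following, where $a<b<a+m$, and $b<c<a+m$ in the first line:
\begin{align*}
&(a,b)\to(b,c)\to(a,c)\to(a,b),\\
&(a,b)\to[b]\to(b,a+m)\to[a]\to(a,b) &&\text{in }G(d,1,n),\\
&(a,b)\to[b]\to[a]\to(a,b) &&\text{in }G(d,d,n),\\
&[a]\to[a-m]\to[a-2m]\to\cdots\to[a-dm]=[a] &&\text{in }G(d,d,n).
\end{align*}
\end{lemma}
\begin{proof}
Each line satisfies $t_{j+2}=t_{j+1}^{-1}t_jt_{j+1}$, so it suffices to locate one arrow of the given cycle in the list.

Suppose that the cycle contains an arrow $s\to t$ where $s=(a,b)$ is a chord. For $r_s=e_a-e_b$ we have $\mu_s=e_a+e_{a+1}+\cdots+e_{b-1}$. The reflection $t$ fixes $\mu_s$ by Lemma~\ref{lem:arrow}, and it moves $e_a$ or $e_b$ because it does not commute with $s$. If $t$ is a chord, it is therefore $(a,x)$ with $a<x<b$, or $(b,x)$ with $b<x<a+m$, or $(x,b)$ with $b-m<x<a$. These are the three arrows of the first line. Otherwise $t=[b]$, after a shift of $a$ and $b$ by a multiple of $m$, and we are in the second or third line.

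Suppose that the cycle contains no chord. Diagonal reflections commute, so the group is $G(d,d,n)$. An arrow $[a]\to[a']$ of the cycle has $a'=a+km$, since otherwise the next reflection would be a chord. Then $u=[a][a']$ is diagonal and $uf=\eta^kf$. The permutation underlying $u^{-1}\gamma$ has two cycles, and both must have weight one. Hence $\eta^k=\eta^{-1}$, which gives the last line.
\end{proof}

\subsection{The Order}
We sort the reflections by direction, as in the axial orders of \cite{PS}. Define $\theta$, with values in $\{0,1,\dots,2m-1\}$, by
\[
\theta(a,b)\equiv a+b,\qquad \theta[a]\equiv 2a+m \pmod{2m}.
\]
Order the admissible reflections by increasing $\theta$. Ties are broken arbitrarily, except that in $G(d,d,n)$ we require $[a]\prec[a+m]\prec\cdots\prec[a+(d-1)m]$ for $0\leq a<m$.

\begin{proposition}\label{prop:families}
This order is compatible, so $\nc{G(d,1,n)}$ and $\nc{G(d,d,n)}$ are EL-shellable.
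\end{proposition}
\begin{proof}
A cycle of two commuting reflections has exactly one ascent. So does the last cycle of Lemma~\ref{lem:cycles}, by the rule for ties. When the other three are read backwards, $\theta$ goes exactly once around $\mathbb{Z}/2m$, because
\begin{gather*}
a+b<a+c<b+c<a+b+2m,\\
a+b<2a+m<a+b+m<2b+m<a+b+2m.
\end{gather*}
Hence each of them has exactly one ascent, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{EL-Shellability for the Exceptional Groups}\label{sec:exceptional}

\subsection{The Groups of Rank at Most Three}

\begin{proposition}\label{prop:rank3}
If $n\leq3$, then $\nc{W}$ is EL-shellable.
\end{proposition}
\begin{proof}
Rank one is trivial. In rank two, the reduced words of $\gamma$ form one cycle $t_1\to\cdots\to t_k\to t_1$, and the order $t_1\succ\cdots\succ t_k$ is compatible.

Let $n=3$. By Lemma~\ref{lem:connected} we can list the atoms as $t_1,\dots,t_N$ and choose coatoms $u_j>t_j$ such that, for $j>1$, the coatom $u_j$ lies above an atom earlier than $t_j$. For $j>1$ set $\lambda(\varepsilon,t_j)=j$, and set $\lambda(\varepsilon,t_1)=-2$. For coatoms $u$ set $\lambda(u,\gamma)=0$ and
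\[
\lambda(t_j,u)=\begin{cases}
-1&\text{if }u=u_j,\\
N+1&\text{if }u\neq u_j\text{ and }t_j\text{ is the earliest atom below }u,\\
1&\text{otherwise.}
\end{cases}
\]
The only increasing chain of $[\varepsilon,u]$ passes through the earliest atom below $u$. The only one of $[t_j,\gamma]$ passes through $u_j$, and the only one of $[\varepsilon,\gamma]$ passes through $t_1$ and $u_1$. Each is lexicographically first in its interval.
\end{proof}

\subsection{The Group $G_{32}$}
As in \cite{Mue}, we compare this group with $\mathfrak{S}_5$.

\begin{proposition}\label{prop:g32}
The lattice $\nc{G_{32}}$ is EL-shellable.
\end{proposition}
\begin{proof}
The Shephard group $G_{32}$ is generated by reflections $s_1,\dots,s_4$ that satisfy the braid relations of type $A_4$ and whose product $\gamma=s_1s_2s_3s_4$ is a Coxeter element, see \cite{RRS}. For $1\leq i<j\leq5$ define $t_{ij}$ by $t_{i,i+1}=s_i$ and $t_{i,j+1}=s_j^{-1}t_{ij}s_j$. The roots of the $s_k$ are independent, and two of them are non-orthogonal exactly when they are consecutive. By induction, the root of $t_{ij}$ involves exactly the roots of $s_i,\dots,s_{j-1}$. So the $t_{ij}$ are distinct.

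By \cite{BKL}, the braid relations imply that
\[
t_{ij}t_{jk}=t_{jk}t_{ik}=t_{ik}t_{ij}\qquad(i<j<k),
\]
and that $t_{ij}$ and $t_{kl}$ commute if $\{i,j\}$ and $\{k,l\}$ are disjoint and noncrossing. Two consecutive letters in a reduced word of the cycle $(1\,2\,3\,4\,5)\in\mathfrak{S}_5$ always form one side of such a relation, see \cite{Bia}. Therefore the substitution $(i\,j)\mapsto t_{ij}$ commutes with Hurwitz moves on these words, and by Theorem~\ref{thm:input}(i) it produces all reduced words of $\gamma$. It follows that the reduced words of an element of length two either form a commuting pair or a cycle $t_{ij}\to t_{jk}\to t_{ik}\to t_{ij}$. The lexicographic order of the pairs $(i,j)$ is thus compatible, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{The Groups $G_{29}$, $G_{33}$ and $G_{34}$}
We treat $G_{29}$ and $G_{34}$ together, in coordinates where $\gamma$ is a scalar multiple of a cyclic shift. For such coordinates in the case of $G_{34}$, compare \cite{CS}.

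Let $p\in\{5,7\}$ and $\xi=e^{2\pi i/(p-1)}$, so that $|2+\xi|^2=p$. Let $V$ be $\mathbb{C}^p$ modulo the constant vectors, with coordinates $x(l)$ for $l\in\mathbb{Z}/p$ and with the form
\[
\ip{x}{y}=\sum_l x(l)\overline{y(l)}-\frac1p\sum_l x(l)\sum_l\overline{y(l)}.
\]
We take as roots the vectors
\[
e_a-e_b\qquad\text{and}\qquad e_a+e_b+\xi e_c\qquad(a,b,c\text{ distinct}).
\]
They have $\ip{r}{r}=2$, and they span $40$ lines if $p=5$ and $126$ lines if $p=7$. Roots on different lines satisfy $\ip{r}{r'}\in\mathbb{Z}[\xi]$ and $|\ip{r}{r'}|^2\in\{0,1,|1-\xi|^2\}$. Let $W$ be generated by the reflections $t_r(x)=x-\ip{x}{r}r$, and let $\gamma$ be given by $(\gamma x)(l)=\xi\,x(l+1)$.

\begin{lemma}\label{lem:model}
The group $W$ is $G_{29}$ if $p=5$ and $G_{34}$ if $p=7$. Its reflections are the $t_r$, and $\gamma$ is a Coxeter element.
\end{lemma}
\begin{proof}
The group preserves the $\mathbb{Z}[\xi]$-lattice spanned by the roots, so it is finite and defined over $\mathbb{Q}(\xi)$. It contains $\mathfrak{S}_p$, so it is irreducible of rank $p-1$. It has at least $40$, respectively $126$, reflections of order two, while the imprimitive groups of this rank over $\mathbb{Q}(\xi)$ have at most $28$, respectively $96$. The classification leaves $G_{34}$ for $p=7$, and $G_{29}$ or $G_{31}$ for $p=5$. In the latter case, reduce the lattice modulo $1+i$. Each $t_r$ then acts on $\mathbb{F}_2^5/\langle(1,\dots,1)\rangle$ as a transposition of coordinates; for $r=e_a+e_b+ie_c$ it exchanges the two remaining ones. So $W$ maps onto $\mathfrak{S}_5$. This excludes $G_{31}$, whose only nonabelian composition factor is the alternating group of degree six.

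The groups $G_{29}$ and $G_{34}$ have exactly $40$ and $126$ reflections, they contain the scalar $\xi$, and they have $h=p(p-1)$. In particular $\gamma\in W$. For $\omega=e^{-2\pi i/p}$, the vector $(\omega^l)_l$ is an eigenvector of $\gamma$ with eigenvalue $\xi\omega=e^{2\pi i/h}$. It is orthogonal to no root, because $|\omega^a+\omega^b|\neq1$.
\end{proof}

\subsubsection*{The Admissible Reflections}
Since $\gamma^p=\xi$, we have $(1-\gamma)^{-1}r=\hat r/(1-\xi)$, where
\[
\hat r(l)=\sum_{k=0}^{p-1}\xi^k\,r(l+k).
\]
The vectors $r$ and $\hat r$ have the same coordinate sum. The reflection $t_r$ is admissible if and only if $\gamma\hat r=t_r\hat r$, that is, $\ip{\hat r}{r}=1-\xi$. Write $\xi^k+\xi^{1-k}=(1+\xi)\kappa(k)$, so that
\[
\bigl(\kappa(0),\dots,\kappa(p-1)\bigr)=(1,1,-1,-1,1)\quad\text{or}\quad(1,1,0,-1,-1,0,1).
\]
For $0<a<p$, respectively $0<a<b<p$, expanding the inner product gives
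\[
\ip{\hat r}{r}=\begin{cases}
2-(1+\xi)\,\kappa(a)&\text{if }r=e_a-e_0,\\
2+(1+\xi)\bigl(\kappa(a-1)+\kappa(b-1)+\kappa(b-a)\bigr)&\text{if }r=\xi e_0+e_a+e_b.
\end{cases}
\]
Up to cyclic shifts, the admissible reflections therefore come from $e_1-e_0$ and from the roots $\xi e_0+e_a+e_b$ with
\[
ab\in\{13,14,24,34\}\quad(p=5),\qquad ab\in\{14,15,25,35,36,45,46\}\quad(p=7).
\]
Table~\ref{tab:roots} fixes one root $X$ from each of these classes. For $j\in\mathbb{Z}/p$, let $X_j$ be $X$ shifted cyclically $j$ places to the right. We identify each root with its reflection.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\[
\begin{array}{c|l|l}
p=5&X&\hat X\\\hline
\R A&(i,1,0,1,0)&(i,\ i,\ 2+i,\ 1-2i,\ -1)\\
\R B&(0,1,0,1,i)&(i,\ 1,\ 1,\ -i,\ i)\\
\R C&(1,0,0,1,i)&(1,\ 1,\ -i,\ -1,\ 1+2i)\\
\R D&(1,1,i,0,0)&(1,\ 1,\ 1,\ -1,\ i)\\
\R E&(-1,1,0,0,0)&(i-1,\ 0,\ 1+i,\ 1-i,\ -1-i)\\[2ex]
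p=7&X&\hat X\\\hline
\R A&(\xi,1,0,0,1,0,0)&(\xi,\ \xi,\ 1+\xi,\ 2-\xi,\ 1-2\xi,\ -1,\ \xi-1)\\
\R B&(0,1,\xi,0,0,1,0)&(0,\ 0,\ \xi,\ \xi,\ 1,\ 1-\xi,\ 0)\\
\R C&(0,0,1,0,1,\xi,0)&(0,\ 0,\ 0,\ \xi,\ 1,\ 1,\ 0)\\
\R D&(1,0,0,0,1,0,\xi)&(1,\ 1,\ 1-\xi,\ -\xi,\ -1,\ 2\xi-1,\ 1+\xi)\\
\R E&(-1,1,0,0,0,0,0)&(\xi-1,\ 0,\ \xi,\ 1,\ 1-\xi,\ -\xi,\ -1)\\
\R F&(1,0,\xi,0,0,1,0)&(1-\xi,\ 0,\ 0,\ \xi-1,\ \xi,\ 1,\ 1)\\
\R G&(0,1,0,0,1,0,\xi)&(\xi,\ 1,\ 1,\ 1-\xi,\ -\xi,\ \xi-1,\ \xi)\\
\R H&(1,1,0,\xi,0,0,0)&(1,\ 1,\ 1,\ 1-\xi,\ -1,\ \xi-1,\ \xi)
\end{array}
\]
\caption{The admissible roots up to cyclic shifts. Coordinates are numbered from $0$. For $p=7$ we have $\bar\xi=1-\xi$ and $\xi^2=\xi-1$.}\label{tab:roots}
\end{table}

\subsubsection*{The Arrows}
The shift commutes with $\gamma$. By Lemma~\ref{lem:arrow}, there is thus an arrow $X_j\to Y_{j+k}$ if and only if $\ip{\hat X}{Y_k}=0$. For $Y=\R E$ this says that $\hat X(k)=\hat X(k+1)$. For $Y_k=e_a+e_b+\xi e_c$ it says that
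\[
\hat X(a)+\hat X(b)+\bar\xi\,\hat X(c)=\begin{cases}0&\text{if }X=\R E,\\1&\text{otherwise.}\end{cases}
\]
For example, if $p=7$, then $\R B_2=e_0+e_3+\xi e_4$, and $\hat{\R C}$ gives $0+\xi+\bar\xi=1$; hence $\R C_j\to\R B_{j+2}$.

Tables~\ref{tab:g29} and~\ref{tab:g34} list all solutions $k$ in row $X$ and column $Y$. The residue $k\equiv0$ is printed as $p$ below the diagonal and as $0$ above it. An entry is bold if $\ip{X}{Y_k}=0$ and underlined if $|\ip{X}{Y_k}|^2=2$. All other entries have $|\ip{X}{Y_k}|=1$.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{c|c|c|c|c|c|r}
&\R A&\R B&\R C&\R D&\R E&\text{sum}\\\hline
\R A&&0&0&0&\U0&0\\
\R B&1&3&0\,\U2&\B0\,1\,3&1\,4&15\\
\R C&\U1&1\,4&&\B0\,\U1&0&7\\
\R D&1&1\,3\,\B5&1\,\B5&\U2\,4&\B0\,\U1&23\\
\R E&1&\U2\,5&\U1&1\,\B5&&15
\end{array}
\]
\caption{The arrows for $G_{29}$; each digit is one entry. There are $6$ bold, $21$ plain and $8$ underlined entries, with total sum $60$.}\label{tab:g29}
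\end{table}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\setlength{\arraycolsep}{4pt}
\[
\begin{array}{c|c|c|c|c|c|c|c|c|r}
&\R A&\R B&\R C&\R D&\R E&\R F&\R G&\R H&\text{sum}\\\hline
\R A&&\B0\,1&\B0\,1&0&0&0&0&0&2\\
\R B&1\,\B7&2\,4\,6&\B0\,\B1\,2\,4\,\B6&0&0\,2\,\B6&\B1\,2\,\B5\,6&\B0\,1\,5&\B0\,1\,\B6&68\\
\R C&1\,\B7&\B1\,2\,4\,\B6\,\B7&\B2\,3\,\B5\,6&\B0\,1\,\B6&\B0\,1\,4\,\B6&\B0\,1\,\B3\,4\,\B6&\B0\,1\,3\,\B6&0\,2\,5&93\\
\R D&1&1&\B1\,2\,\B7&&0&2\,6&1&\B0\,1&22\\
\R E&1&\B1\,2\,6&\B1\,2\,4\,\B7&1&&0\,3&0\,2&\B0\,1&31\\
\R F&1&\B2\,3\,\B6\,7&\B1\,2\,\B4\,5\,\B7&2\,6&1\,5&4&0\,3&\B0\,1\,4&64\\
\R G&1&1\,3\,\B7&\B1\,2\,5\,\B7&7&1\,6&1\,5&&\B0\,1&48\\
\R H&1&\B1\,2\,\B7&1\,3\,6&1\,\B7&1\,\B7&1\,4\,\B7&1\,\B7&&57
\end{array}
\]
\caption{The arrows for $G_{34}$; each digit is one entry. There are $50$ bold and $90$ plain entries, with total sum $385$.}\label{tab:g34}
\end{table}

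\subsubsection*{The Order}
Like the order used in \cite[Section~4]{ABW}, ours consists of successive $\gamma$-conjugates of one block. For $j,l\in\{0,\dots,p-1\}$, put $X_j\prec Y_l$ if $j>l$, or if $j=l$ and $X$ comes after $Y$ in the alphabet.

\begin{proposition}\label{prop:sporadic}
The lattices $\nc{G_{29}}$, $\nc{G_{33}}$ and $\nc{G_{34}}$ are EL-shellable.
\end{proposition}
\begin{proof}
An entry $k$ in row $X$ and column $Y$ stands for the $p$ arrows $X_j\to Y_{j+k}$, and exactly $k$ of these are ascents. Indeed, for $0<k<p$ the ascents are the arrows with $j\geq p-k$, and for $k\in\{0,p\}$ the claim is our printing convention. So the number of ascents is the total sum of the table, namely $60$ for $G_{29}$ and $385$ for $G_{34}$.

All reflections are involutions, so the length of the cycle through $s\to t$ is the order of $st$. This order is $2$, $3$ or $4$ for a bold, plain or underlined entry, respectively. The number of cycles is therefore
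\[
5\Bigl(\frac62+\frac{21}3+\frac84\Bigr)=60\quad\text{for }G_{29},\qquad
7\Bigl(\frac{50}2+\frac{90}3\Bigr)=385\quad\text{for }G_{34}.
\]
There are as many ascents as cycles, and each cycle has an ascent. Hence each cycle has exactly one, and Theorem~\ref{thm:criterion} applies to both groups.

Finally, $G_{33}$ is a parabolic subgroup of $G_{34}$, see \cite{LT}. By Theorem~\ref{thm:input}(ii) and Corollary~\ref{cor:input}, $\nc{G_{33}}$ is isomorphic to an interval of $\nc{G_{34}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lattice of a reducible group is the direct product of the lattices of its factors, so we may assume that $W$ is irreducible. If $W$ is real, then $\nc{W}$ is EL-shellable by \cite[Theorem~1.1]{ABW}. If $W$ has rank at most three, we apply Proposition~\ref{prop:rank3}. Otherwise $W$ appears in \eqref{eq:list}, and we apply Proposition~\ref{prop:families}, \ref{prop:g32} or~\ref{prop:sporadic}.
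\end{proof}

\begin{thebibliography}{99}

\bibitem{ABW} C.~A. Athanasiadis, T.~Brady and C.~Watt, \emph{Shellability of noncrossing partition lattices}, Proc. Amer. Math. Soc. \textbf{135} (2007), 939--949.

\bibitem{Bes} D.~Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. \textbf{181} (2015), 809--904.

\bibitem{BC} D.~Bessis and R.~Corran, \emph{Non-crossing partitions of type $(e,e,r)$}, Adv. Math. \textbf{202} (2006), 1--49.

\bibitem{Bia} P.~Biane, \emph{Some properties of crossings and partitions}, Discrete Math. \textbf{175} (1997), 41--53.

\bibitem{BKL} J.~Birman, K.~H. Ko and S.~J. Lee, \emph{A new approach to the word and conjugacy problems in the braid groups}, Adv. Math. \textbf{139} (1998), 322--353.

\bibitem{Bjo} A.~Bj\"orner, \emph{Shellable and Cohen--Macaulay partially ordered sets}, Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

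\bibitem{BW} T.~Brady and C.~Watt, \emph{Non-crossing partition lattices in finite real reflection groups}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1983--2005.

\bibitem{Cha} \emph{Chataland: Pure noncrossing spaces}, preprint (2026), arXiv:2612.32697.

\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{The Coxeter--Todd lattice, the Mitchell group, and related sphere packings}, Math. Proc. Cambridge Philos. Soc. \textbf{93} (1983), 421--440.

\bibitem{DW} C.~Defant and N.~Williams, \emph{Noncrossing combinatorics, the full twist, and decategorification of knot invariants}, preprint (2026), arXiv:2608.06225.

\bibitem{Kre} G.~Kreweras, \emph{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. \textbf{1} (1972), 333--350.

\bibitem{LT} G.~I. Lehrer and D.~E. Taylor, \emph{Unitary Reflection Groups}, Cambridge University Press, 2009.

\bibitem{Mue} H.~M\"uhle, \emph{EL-shellability and noncrossing partitions associated with well-generated complex reflection groups}, European J. Combin. \textbf{43} (2015), 249--278; arXiv:1111.7172.

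\bibitem{Mue2} H.~M\"uhle, \emph{On reflection orders compatible with a Coxeter element}, preprint (2014), arXiv:1405.3522.

\bibitem{MR} H.~M\"uhle and V.~Ripoll, \emph{Connectivity properties of factorization posets in generated groups}, Order \textbf{37} (2020), 115--149; arXiv:1710.02063.

\bibitem{PS} G.~Paolini and M.~Salvetti, \emph{Proof of the $K(\pi,1)$ conjecture for affine Artin groups}, Invent. Math. \textbf{224} (2021), 487--572.

\bibitem{RRS} V.~Reiner, V.~Ripoll and C.~Stump, \emph{On non-conjugate Coxeter elements in well-generated reflection groups}, Math. Z. \textbf{285} (2017), 1041--1062.

\bibitem{Rip} V.~Ripoll, \emph{Orbites d'Hurwitz des factorisations primitives d'un \'el\'ement de Coxeter}, J. Algebra \textbf{323} (2010), 1432--1453.

\end{thebibliography}

\end{document}
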